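# Persistent non-equilibrium state and quantum Zeno law in a chain of interacting spinless fermions with localized loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spinless fermions with hopping $J$ and nearest-neighbour interaction $V$ on a chain of $L$ sites whose central site loses particles at rate $\gamma$. Simulations have found a metastable non-thermal state around the loss. We prove that this non-equilibrium regime never ends in the infinite chain. For every nonzero $V>-2J$ and every partially filled ground state, the number of particles lost by a large time $t$ is of order $\min(\Gamma t,L)$, where $\Gamma=8J^2\gamma/(\gamma^2+8J^2)$. The upper and lower bounds are uniform in $\gamma$, $t$ and $L$. At half filling and for weak or strong loss, the currents of all local conserved charges stay close to their Fermi-sea values at arbitrarily late times. For a loss at the end of the chain, we obtain the steady heating rate exactly in both limits.

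## I. Introduction

Particle loss can now be applied to a small region of a quantum gas and tuned over a wide range, using electron beams [1] or optical tweezers [2]. Beyond a certain strength, a stronger loss removes fewer particles. This is a many-body form of the quantum Zeno effect.

For free fermions the resulting steady state is known exactly [3–6]; see Ref. [7] for a recent review. Interactions have been included by weak-coupling and Luttinger-liquid renormalization [3,4,8]. Exact solutions with interactions exist for finite chains that are driven or damped at their ends [9–11].

Wolff, Sheikhan, Diehl and Kollath [12] simulated the interacting chain with central loss for up to 63 sites. They found a Zeno effect and a metastable state that keeps the original Fermi edge and does not thermalize on the accessible time scale. Simulations cannot decide whether this regime is a transient. In a diffusive chain a sink eventually empties its surroundings, and the loss rate decays to zero. The present chain is integrable, but the loss breaks its conservation laws. To our knowledge, no lower bound on its late-time loss rate has been established.

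Here we prove such a bound, together with an upper bound of the same order, without expanding in $V$ or $\gamma$. We use the conservation of the total energy current [13]. The current of the energy current acts as a pressure, which Doyon [14] used to bound the flow between two thermal half-systems under a regularity assumption. Its ground-state value was discussed in Ref. [15]. We show that weak heating cannot change this pressure, whereas a state that loses no particles has no pressure at all.

Section II defines the model and Sec. III develops the method. We bound the heating in Sec. IV A, prove the Zeno law in Sec. IV B and characterize the late-time state in Sec. IV C. Section IV D treats a loss at the end of the chain.

## II. Model

We set $\hbar=J=1$ and label the sites by $x=-\ell,\dots,\ell$, with $L=2\ell+1$. With $s_x=n_x-\frac12$ and $T_x=c_x^\dagger c_{x+1}+\mathrm{H.c.}$, the Hamiltonian is

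$$H=\sum_{x=-\ell}^{\ell-1}h_x+b\,(s_{-\ell}+s_\ell),\qquad h_x=-T_x+Vs_xs_{x+1}.\tag{1}$$

We allow any $|b|\le|V|$. Up to a constant and a multiple of the particle number $N$, Ref. [12] corresponds to $b=V(\nu-\frac12)$ at filling $\nu$. All states below commute with $N$. Number-conserving observables evolve according to

$$\dot A=i[H,A]+\gamma\mathcal DA,\qquad \mathcal DA=c_0^\dagger Ac_0-\tfrac12\{n_0,A\},\tag{2}$$

and $\mathcal DA=0$ if $A$ does not involve site 0. The mean number of lost particles is $N_{\rm loss}(t)=\gamma\int_0^t\langle n_0\rangle\,dt'$. We denote the state averaged over the times $[0,t]$ by $\bar\rho$.

The filling is fixed by $K=H-\mu N$, where throughout

$$V>-2,\qquad |\mu|<2+V.\tag{3}$$

For these chemical potentials the ground state is neither empty nor full. They cover the Luttinger liquid and the charge-density-wave insulator.

The initial state is arbitrary and enters only through its excess energy $E=\langle K\rangle-\min K$. Ground states of $K$ have $E=0$. The initial state of Ref. [12], the ground state with $\ell$ particles, has bounded $E$ at $\mu=0$. To see this, use as a trial state a ground state of the left half, an empty central site, and the particle-hole image of the left state on the right half.

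The letter $C$ denotes constants independent of $\gamma$, $t$, $L$ and the initial state. Limits of states are taken on local observables and along subsequences, which exist by compactness.

## III. Method

### A. Conservation laws

Away from the ends of the chain,

$$i[H,n_x]=j_{x-1}-j_x,\quad i[H,h_x]=q_x-q_{x+1},\quad i[H,q_x]=p_{x-1}-p_x,\tag{4}$$

where

$$\begin{aligned}
j_x&=i(c_{x+1}^\dagger c_x-\mathrm{H.c.}),\\
q_x&=i[h_{x-1},h_x]=i(c_{x-1}^\dagger c_{x+1}-\mathrm{H.c.})+V(j_{x-1}s_{x+1}+s_{x-1}j_x),\\
p_x&=X_x+i[q_x,h_{x+1}],\qquad X_x=-(1+\tfrac{V^2}{4})T_x-V(n_x-n_{x+1})^2 .
\end{aligned}$$

The last law in (4) follows from the Jacobi identity and $i[h_{x-1}+h_x,q_x]=X_{x-1}-X_x$. For one particle on three sites, this is an identity between $3\times3$ matrices. The two-particle case follows by the particle-hole map $c_x\to(-1)^xc_x^\dagger$, and both sides vanish for zero or three particles.

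We call $p_x$ the pressure. It vanishes in the vacuum and is invariant under the particle-hole map. Under reflection, $p$ is even while $j$ and $q$ are odd.

For a chain that begins at site 0 with boundary field $b=-V/2$, the pressure is related to a two-site operator:

$$i[H,q_1+bj_0]=W-p_1,\qquad W=-T_0-2Vn_0(1-n_1)=-\big(c_0^\dagger[H,c_0]+\mathrm{H.c.}\big).\tag{5}$$

Indeed, $i[s_0,q_1]$ cancels $i[h_1,j_0]$, so the left side equals $X_0+ib[bs_0+h_0,j_0]-p_1$. Inserting $i[s_0,j_0]=T_0$ and $i[h_0,j_0]=2(n_0-n_1)$ gives (5).

The higher charges are $Q_1=H$ and $Q_{r+1}=i[Q_r,\sum_xxh_x]$. They commute with each other and have finite-range densities $q_x^{(r)}$ [16]. We denote their currents by $j_x^{(r)}$, so that $j^{(2)}=p$. Only $Q_2=\sum_xq_x$ is needed for the Zeno law.

### B. Excess energy and annihilating operators

Let $K_I$ contain the bulk terms of $K$ inside an interval $I$. Its lowest eigenvalue is additive up to a constant when two intervals are joined, so it equals $e_0|I|+O(1)$ for some $e_0$. Hence $\mathcal E_I=\langle K_I\rangle-e_0|I|$ satisfies, in every state,

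$$-C\le\mathcal E_{I'}\le\mathcal E_I+C\qquad\text{for all intervals } I'\subset I.\tag{6}$$

Next, let $\omega$ be a state that is stationary under $H$. We write $A\equiv0$ if $\omega(A^\dagger A)=0$, and we set $\delta A=[A,K]$. Then

$$A\equiv0\ \Longrightarrow\ FA\equiv0\ \text{ for all local }F,\quad\text{and}\quad\delta A\equiv0.\tag{7}$$

The second statement holds because stationarity gives $\omega((\delta A)^\dagger\delta A)=\omega(A^\dagger\delta^2A)$, which vanishes by the Cauchy–Schwarz inequality. We will use

$$\delta c_x=-c_{x-1}-c_{x+1}+(Vn_{x-1}+Vn_{x+1}-V-\mu)\,c_x.\tag{8}$$

At an end with $b=-V/2$, Eq. (8) holds with the missing site omitted.

### C. Currents in the ground state

We call a state of the infinite chain *minimal* if it is translation invariant and its density of $K$ equals $e_0$.

**Lemma 1.** *All stationary minimal states have the same pressure $p_*$, and $p_*<0$. For $\mu=0$ they also share the mean value $j_*^{(r)}$ of each current $j^{(r)}$.*

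*Proof.* Given minimal states $\sigma$ and $\omega$, we form the product of $\sigma$ on $x\le0$ and $\omega$ on $x>0$. We evolve it with a finite-range Hamiltonian up to a large time $\tau$, and consider $I=[-R,R]$ with $R\simeq v\tau$. Initially $\mathcal E_I\le C$. By the Lieb–Robinson bound [17], $v$ can be chosen so that observables near $-R$ and $R$ evolve as in $\sigma$ and $\omega$, up to errors exponentially small in $\tau$.

*Equal pressures.* Let $\sigma$ and $\omega$ be stationary, and evolve with $H$. Averaging each with its mirror image preserves its pressure and makes the means of $j$ and $q$ vanish. No energy then enters $I$, so $\mathcal E_I\le C$ up to time $\tau$. By (6) and summation by parts,

$$M=\sum_{x\in I}x\,\big(\langle h_x-\mu n_x\rangle-e_0\big)=O(R).$$

Equation (4) gives

$$\dot M=\sum_{x\in I}\langle q_x-\mu j_x\rangle+O(1),\qquad \sum_{x\in I}\langle q_x\rangle_{t'}=t'\,[\sigma(p)-\omega(p)]+O(1).$$

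To bound the particle current we use Bloch's argument [18]. The unitary $\exp(i\theta\sum_xxn_x)$ changes $\langle K_I\rangle$ by $\pm\sin\theta\sum\langle j_x\rangle+O(\theta^2R)$, and this change is at least $-C$. Choosing $\theta=\pm R^{-1/2}$ gives $\sum\langle j_x\rangle=O(\sqrt R)$. Integrating $\dot M$ now yields $[\sigma(p)-\omega(p)]\,\tau^2=O(\tau^{3/2})$, so the pressures agree.

*Higher currents at $\mu=0$.* First let $\sigma$ and $\omega$ be any minimal states, and evolve with $\pm Q_r$. By the definition of $Q_{r+1}$, the mean energy current of this flow in a translation-invariant state is the mean of $\pm q^{(r+1)}$, which is constant along the flow. So $\mathcal E_I$ changes by $\pm\tau[\sigma(q^{(r+1)})-\omega(q^{(r+1)})]+O(1)$. It cannot fall below $-C$, so all minimal states have the same charge densities.

Now take $\sigma$ and $\omega$ stationary, and evolve with $H$. Their energy currents agree, so $\mathcal E_I$ stays bounded. The spatial average over $I$ therefore tends to a minimal state, and the charge $Q_r$ in $I$ changes by $o(\tau)$. This change also equals $\tau[\sigma(j^{(r)})-\omega(j^{(r)})]+O(1)$, so the currents agree.

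*Sign of $p_*$.* By particle-hole symmetry we may take $\mu\le0$. Let $\psi$ be a ground state of $K$, with eigenvalue $E_0$, on a long open chain beginning at site 0 with $b=-V/2$. By (4) and (5), its pressure is uniform and equals $\langle W\rangle$. Its spatial average tends to a stationary minimal state. With $\phi=c_0\psi$, it follows that

$$-p_*=2\lim\big[\langle\phi|K-E_0|\phi\rangle+|\mu|\langle n_0\rangle\big]\ge0.$$

Suppose that $p_*=0$. We have

$$\|(K-E_0)\phi\|^4\le\langle\phi|K-E_0|\phi\rangle\,\langle\phi|(K-E_0)^3|\phi\rangle,$$

and the last factor is at most $\|\delta c_0\|\,\|\delta^2c_0\|\le C$. Hence $\delta c_0\equiv0$ in the limiting state on the half-line.

We show by induction that $c_x\equiv u_xc_0$ with numbers $u_x$. If this holds for $x\le m$, then $c_xc_y\equiv0$ for $x,y\le m$, and $\delta c_m\equiv0$. Multiplying $\delta c_m$ from the left by $c_m$ gives $c_mc_{m+1}\equiv0$. Equation (8) then reduces to $c_{m+1}\equiv-c_{m-1}-(V+\mu)c_m$, which completes the induction.

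Thus $c_xc_y\equiv0$ for all $x,y$, and the half-line contains at most one particle. By (6), $e_0$ is then the energy density of the vacuum. This is false: a dilute gas of wide wave packets lowers $K$ by nearly $2+V+\mu>0$ per particle. ∎

### D. Currents next to the loss

**Lemma 2.** *Consider a sequence of dissipative evolutions with $\min(t,L)\to\infty$, in which the excess energy up to time $t$ is at most $E_{\max}=o(\min(t,L))$. Then $\bar\rho(p_1)\to p_*$. For $\mu=0$, also $\bar\rho(j_x^{(r)})\to j_*^{(r)}$ for each $r$ and each fixed $x>0$ beyond the range of $q^{(r)}$.*

*Proof.* Choose $R$ with $1+E_{\max}\ll R\ll\min(t,L)$, and average $\bar\rho$ over the translations by $1,\dots,R$. Any limit is translation invariant, and it is minimal by (6). It is also stationary, since $\bar\rho(i[H,A])=O(1/t)$ for every local $A$ away from site 0. By Lemma 1, its pressure is $p_*$.

Summing the last law in (4) between 1 and $y$ and averaging over time gives $\bar\rho(p_1)-\bar\rho(p_y)=O(R/t)\to0$ for $1\le y\le R$. So $\bar\rho(p_1)$ has the same limit as the spatial average. The argument for $j^{(r)}$ is identical. ∎

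## IV. Time evolution in the presence of the loss

### A. Occupation of the lossy site and heating

The relevant rate is

$$\Gamma=\frac{8\gamma}{\gamma^2+8}\le\sqrt2 .$$

Let $n=\langle n_0\rangle$ and $d=c_1+c_{-1}$. Then $\dot n=-\gamma n+i\langle c_0^\dagger d-d^\dagger c_0\rangle$. Since $c_0^\dagger d=c_0^\dagger d\,(1-n_0)$ and $\|d\|^2=2$, the Cauchy–Schwarz inequality gives

$$\dot n\le-\gamma n+2\sqrt{2n(1-n)}\le-\frac\gamma2n+\frac4\gamma(1-n).$$

Integrating over time, we obtain

$$N_{\rm loss}(t)\le\Gamma t+2.\tag{9}$$

We estimate the heating in two ways. First, the Cauchy–Schwarz inequality gives

$$|\langle\mathcal DA\rangle|\le2\|A\|\sqrt n.\tag{10}$$

Only the terms of $K$ that touch site 0 contribute to $\mathcal DK$, so $d\langle K\rangle/dt\le C\gamma\sqrt n$.

Second, write $K=K'+U$ with $U=-T_{-1}-T_0+n_0(Vs_{-1}+Vs_1-\mu)$. The operator $K'$ does not involve site 0, so $\dot K'=i[U,K']$. This has the form $c_0^\dagger F+F^\dagger c_0$ with $\|F\|\le C$. Hence $d\langle K'\rangle/dt\le C\sqrt n$, while $\|U\|\le C$.

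We use the first estimate for $\gamma\le1$ and the second for $\gamma>1$. Since $\int_0^t\sqrt n\,dt'\le\sqrt{tN_{\rm loss}/\gamma}$ and $\min(\gamma,1/\gamma)\le9\Gamma/8$, the excess energy up to time $t$ is at most

$$E_{\max}=E+C+C\sqrt{\Gamma t\,N_{\rm loss}(t)}.\tag{11}$$

### B. Persistence of the loss and the Zeno effect

**Theorem 1.** *Assume (3) and $V\ne0$. There are constants $c,C_0>0$, depending only on $V$ and $\mu$, such that*

$$c\,\min(\Gamma t,L)\le N_{\rm loss}(t)\le\min(\Gamma t+2,L)\tag{12}$$

*for every $\gamma>0$, whenever $\min(t,L)\ge C_0(1+E)$.*

The time needed to lose a small fixed fraction of the particles is therefore of order

$$L/\Gamma=L\,(1/\gamma+\gamma/8).$$

Its two branches are the laws $1/\gamma$ and $\gamma$ fitted for 15 sites in Ref. [12]. The excluded case $V=0$ is the exactly solved one.

For the proof we need to know which stationary states escape the loss. Without interaction, all modes that are odd under reflection do so. The interaction removes this possibility at any finite density.

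**Lemma 3.** *Let $V\ne0$, and let $\omega$ be a state of the infinite chain that is stationary under $H$ and has $\omega(n_0)=0$. Then $\omega(p_x)=0$ for all $x$.*

*Proof.* We show by induction on $m\ge1$ that

$$c_x+c_{-x}\equiv0,\qquad c_xc_y\equiv0\qquad(|x|,|y|\le m).\tag{13}$$

From $c_0\equiv0$ and $\delta c_0\equiv0$ we get $c_1+c_{-1}\equiv0$, and then $c_1c_{-1}\equiv0$. This is the case $m=1$.

Assume (13) for some $m$. Define

$$A=c_m,\qquad B=-c_{m+1}+Vn_{m+1}c_m,\qquad P=c_mc_{m+1},$$

and denote their mirror images by primes. We have $A+A'\equiv0$. Applying $\delta$ and using (8) and (13) gives $B+B'\equiv0$. Direct multiplication shows that $B^2=VP$ and $BA=-AB=P$. Moreover, $A$ and $B$ anticommute with $A'$ and $B'$. Therefore

$$V(P+P')=(B+B')^2\equiv0,\qquad P-P'=B(A+A')+A'(B+B')\equiv0.$$

Since $V\ne0$, we find $P\equiv P'\equiv0$. The relation $B+B'\equiv0$ then becomes $c_{m+1}+c_{-m-1}\equiv0$.

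For $|x|<m$, every term of $\delta(c_xc_m)$ other than $-c_xc_{m+1}$ is a left multiple of a pair in (13). So $c_xc_{m+1}\equiv0$. The remaining pairs follow from $P\equiv0$ and $c_{-x}\equiv-c_x$. This completes the induction.

The state thus contains at most one particle. Hence $\omega(n_x)\to0$ and $\omega(p_x)\to0$ as $x\to\infty$. By stationarity and (4), $\omega(p_x)$ does not depend on $x$. ∎

*Proof of Theorem 1.* The upper bound follows from (9). If the lower bound fails, there is a sequence of parameters and initial states with

$$\frac{1+E}{\min(t,L)}\to0,\qquad\frac{N_{\rm loss}(t)}{\min(\Gamma t,L)}\to0.$$

Whenever $\Gamma t>L$, we replace $t$ by $L/\Gamma\ge L/\sqrt2$. Both limits are preserved, because $N_{\rm loss}$ is nondecreasing. We may therefore assume $\Gamma t\le L$ and $N_{\rm loss}=\epsilon\Gamma t$ with $\epsilon\to0$. No assumption is made on how $\gamma$ varies along the sequence.

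The averaged occupation of the lossy site is

$$\bar\rho(n_0)=\frac{8\epsilon}{\gamma^2+8},$$

so both $\bar\rho(n_0)$ and $\gamma^2\bar\rho(n_0)$ tend to zero. By (2) and (10), $\bar\rho(i[H,A])\to0$ for every local $A$, including those that involve site 0. Every limit of $\bar\rho$ thus satisfies the hypotheses of Lemma 3, and $\bar\rho(p_1)\to0$.

On the other hand, (11) gives $E_{\max}=E+C+C\sqrt\epsilon\,\Gamma t=o(\min(t,L))$. Lemmas 1 and 2 then give $\bar\rho(p_1)\to p_*<0$, a contradiction. ∎

### C. Properties of the late-time state

Theorem 1 rules out thermalization in a region that grows linearly with time. Assume its hypotheses and $\Gamma t\le L$. The particle number in $[-x,x]$ can change by at most $2x+1$, so

$$\bar\rho(j_{-x-1}-j_x)\ge\tfrac12c\,\Gamma\qquad\text{for } 1\le2x+1\le\tfrac12c\,\Gamma t.\tag{14}$$

Now let $\Phi$ be any function of the occupation numbers, for example an impurity potential. Since $j_x=i[H+\Phi,\sum_{y>x}n_y]$, every state commuting with $H+\Phi$ has zero current. This includes all Gibbs states and ground states, at any filling.

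The operator in (14) has norm at most 2. On the four sites where it acts, the time-averaged trace-norm distance from all these equilibrium states is therefore at least $c\Gamma/4$. This answers the question raised in Ref. [12]: scattering does not drive the region around the loss to a thermal state.

We define a *steady state* as any limit of $\bar\rho$ obtained by taking first $L\to\infty$ and then $t\to\infty$, at fixed $\gamma$ and with $E$ bounded. For $V\ne0$, its loss rate lies between $c\Gamma$ and $\Gamma$. It also remembers the initial Fermi sea.

**Theorem 2.** *Assume (3), and choose a steady state $\omega_\gamma$ for each $\gamma$. As $\gamma\to0$ or $\gamma\to\infty$, the pressure $\omega_\gamma(p_1)$ tends to $p_*$. For $\mu=0$, also $\omega_\gamma(j_x^{(r)})\to j_*^{(r)}$ for every $r$ and every $x>0$ beyond the range of $q^{(r)}$.*

*Proof.* For each $\gamma$, choose $L\ge t\ge1/\Gamma$ such that $\bar\rho$ reproduces the current in question to within $\Gamma$. By (9) and (11), $E_{\max}\le E+C+C\Gamma t$. This is $o(t)$ because $\Gamma\to0$, so Lemma 2 applies. ∎

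The content of Theorem 2 lies in the order of the limits. The currents approach their ground-state values even though the loss has acted for an infinite time and has removed infinitely many particles.

### D. Loss at the end of the chain

Let the chain now begin at the lossy site, with $b=-V/2$ there. This corresponds to the plain interaction $Vn_xn_{x+1}$ without a boundary correction. Equations (9) and (11), Lemma 2 and Theorem 2 hold with the same proofs, with site $-1$ omitted. The energy emitted into the chain per unit time is $\mathcal P=\omega_\gamma(q_1)$.

**Theorem 3.** *For a loss at the end of the chain, every steady state obeys*

$$\Big(\frac\gamma2+\frac2\gamma\Big)\mathcal P=-\omega_\gamma(p_1)+\frac{\gamma^2V}{2}\,\omega_\gamma(n_0n_1),\tag{15}$$

*and $\gamma^2\omega_\gamma(n_0n_1)\le\min(\gamma^2,16/\gamma^2)$. Consequently,*

$$\mathcal P=\frac{2\gamma\,|p_*|}{\gamma^2+4}\,[1+o(1)]\qquad\text{as }\gamma\to0\text{ or }\gamma\to\infty.\tag{16}$$

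*Proof.* The map $\mathcal D$ multiplies terms linear in $c_0$ or $c_0^\dagger$ by $-\frac12$, and terms containing $n_0$ by $-1$. Hence

$$\mathcal D(bs_0+h_0)=-\tfrac12W,\qquad \mathcal D(q_1+bj_0)=-\tfrac12q_1-\tfrac V2n_0j_1+\tfrac V4(j_0-j_1).$$

Stationarity of $bs_0+h_0$, of $n_1$ and of $n_0n_1$ gives, respectively,

$$\langle W\rangle=-2\mathcal P/\gamma,\qquad\langle j_0\rangle=\langle j_1\rangle,\qquad\langle n_0j_1\rangle=-\gamma\langle n_0n_1\rangle.$$

Inserting these relations and (5) into the stationarity condition for $q_1+bj_0$ yields (15).

The Cauchy–Schwarz inequality gives

$$\gamma\langle n_0\rangle=|\langle j_0\rangle|\le2\sqrt{\langle n_0\rangle},\qquad \gamma\langle n_0n_1\rangle=|\langle n_0j_1\rangle|\le2\sqrt{\langle n_0\rangle\langle n_0n_1\rangle}.$$

So $\gamma^2\langle n_0n_1\rangle\le4\langle n_0\rangle\le16/\gamma^2$, while the bound $\gamma^2$ is immediate. Theorem 2 then gives (16). ∎

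By Lemma 1, $p_*$ can be evaluated in the limit of periodic ground states. At half filling and $V=2\cos\eta$ we use standard Bethe-ansatz results, which are not needed anywhere above.

The mean current of a charge with one-particle eigenvalue $w(\lambda)$ is $\int\varrho\,v_{\rm eff}\,w\,d\lambda$ [19]. The bare momentum obeys $k'(\lambda)=2\sin\eta/(\cosh2\lambda-\cos\eta)$, and the one-particle energy is $-k'\sin\eta$. The eigenvalue of $Q_2$ is energy times velocity, $w=k''\sin^2\eta$. In the ground state, $\varrho=1/[2\eta\cosh(\pi\lambda/\eta)]$ [20] and $\varrho\,v_{\rm eff}=-\varrho'\sin\eta$. Parseval's identity gives

$$|p_*|=4\sin^3\eta\int_{-\infty}^{\infty}\frac{u^2\sinh[(\pi-\eta)u]}{\sinh(\pi u)\cosh(\eta u)}\,du .\tag{17}$$

In particular:

| $V$ | $-1$ | $0$ | $1$ | $\to2$ |
|---|---|---|---|---|
| $\lvert p_*\rvert$ | $\frac{81\sqrt3}{64}-2\approx0.19$ | $\frac{8}{3\pi}\approx0.85$ | $2$ | $3\zeta(3)\approx3.61$ |

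Equations (16) and (17) give the interaction dependence of the Zeno regime in closed form. The heating is about ten times faster at $V=1$ than at $V=-1$. Ref. [12] found the same ordering for the particle loss at a central site.

## V. Conclusion

The non-equilibrium regime of the interacting chain with localized loss lasts for a time of order $L/\Gamma$, and indefinitely in the infinite chain. Its loss rate obeys a two-sided Zeno law at all partial fillings, including the insulating phase. The sustained current keeps the state away from equilibrium. For weak or strong loss the pressure stays near its initial value, which fixes the heating by a lossy end.

Our statements concern time averages. The constant $c$ in (12) is obtained by compactness and is not explicit. We have not determined the Friedel oscillations or the shape of the momentum distribution at intermediate $\gamma$; Theorem 2 controls the Fermi sea only through its conserved currents. These profiles, and the exact particle loss rate at $V\ne0$, remain open.
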